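# One-Counter Stochastic Games with Parity Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-counter stochastic game is played on the configurations of an automaton with an unbounded counter that can be tested for zero. Energy-parity MDPs are a special case. Mayr, Schewe, Totzke and Wojtczak asked whether almost-sure and limit-sure parity objectives remain decidable for MDPs once zero tests are allowed.

We show that both problems are decidable, even for two-player games with any number of priorities. The winning regions are effectively ultimately periodic. We also determine, up to a constant factor, how fast the value approaches 1 as the counter grows.

## I. Introduction

**Context.** One-counter stochastic games combine control, an adversary, chance and one unbounded resource. They subsume one-counter MDPs, controlled quasi-birth-death processes, solvency games and finite games with an energy constraint [3, 5]. They also lie at the edge of decidability: with a second counter or a stack, qualitative reachability is undecidable already for MDPs [1, 11].

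**Focus and Motivation.** We study parity objectives, and hence all ω-regular specifications. The *almost-sure* problem asks whether the controller can win with probability 1. The *limit-sure* problem asks whether she can win with probability arbitrarily close to 1.

Algorithms for energy objectives exploit that more energy never hurts. A zero test destroys this monotonicity. Winning can then depend on a comparison between exponentially small probabilities that both players influence.

**Status Quo.** Both problems are decidable for energy-parity MDPs [16], and the almost-sure problem is decidable for energy-parity stochastic games [17]. The conclusion of [16] leaves both open for MDPs with zero tests.

With zero tests, the known results concern termination. Qualitative termination in an arbitrary state is in NP ∩ coNP [3]. Almost-sure termination in selected states is in EXPTIME for MDPs [5], and its decidability for games is announced in [3]. The limit-sure version is listed as open in [18], even for MDPs.

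**The contributions** of this paper are as follows.

*1)* Almost-sure parity is decidable for one-counter stochastic games.

*2)* So is limit-sure parity. For both problems the whole winning region is computable.

*3)* Along residue classes of the counter value $n$, one minus the value is eventually zero or of exact order $n^j\lambda^n$. Both $j$ and $\lambda$ are computable.

*4)* These results follow from an interpolation theorem. It replaces an arbitrary martingale certificate by one made of exponential polynomials, whose validity is checked by a recursion on priorities.

**Related work.** Non-stochastic one-counter parity games are PSPACE-complete [20]. Termination and energy-parity values can be approximated [4, 8], while exact threshold problems are Positivity-hard [18].

Our recursion follows the pattern of Zielonka's algorithm [22] and of the analysis of concurrent parity games [7, 10]. Lemma 7 uses the reset technique of Gimbert and Kelmendi [12]. Growth of order $n^j\lambda^n$ is classical for one-player dynamic programming with nonnegative matrices [2, 23]. Section V extends that picture to two players, two-way movement and inequalities of mixed sign. Its gauges adapt Valiron's proximate orders [13].

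**Outline of the Paper.** Section II fixes notation and Section III states the results. Section IV introduces certificates. Section V describes them at large counter values, and Section VI proves the interpolation theorem. Section VII derives the algorithms, and Section VIII discusses lower bounds.

## II. Notations

**Games.** A *game* is a countable, finitely branching graph without dead ends. Each vertex belongs to Max (she), belongs to Min (he), or is random. Random vertices carry positive probabilities $p$ on their outgoing edges. Every vertex has a *priority* in $\{0,\dots,d\}$, and Max wins a run $s_0s_1\ldots$ if the least priority seen infinitely often is even.

Strategies may use the history and private randomness. *MD* means memoryless and deterministic. We write $\mathrm{Val}(s)$ for the value of the parity objective. Every statement has a *dual*, obtained by exchanging the players, exchanging even and odd, and negating functions.

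An *end component* is a strongly connected subgraph with at least one edge that contains all outgoing edges of its random vertices. It is *even* or *odd* according to its least priority.

**One-Counter Games.** A *one-counter game* has a finite set $Q$ of states, each with an owner and a priority. Its vertices are the *configurations* $V=Q\times\mathbb N$, and we call $n$ the *level* of $(q,n)$. Moves change the level by $\delta\in\{-1,0,1\}$. They are given by one finite set of rules for level $0$ and one for all positive levels, with rational probabilities. We write $(q,n)+a=(q,n+a)$.

A *class modulo $k$* is a pair $c=(q,r)$ with $r\in\mathbb Z_k$. It stands for the configurations $(q,n)$ with $n\equiv r$. For $w:V\to\mathbb R$ we write $w_c(n)=w(q,n)$ for these $n$. The rules for positive levels induce a finite game on classes, with edges $c\xrightarrow{\delta}c'$.

**Standard Facts.** We use the following results.

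- **(F1)** Games with a bounded Borel payoff have a value [15].
- **(F2)** In finite stochastic mean-payoff games, both players have MD strategies that are optimal from every vertex [14].
- **(F3)** Suppose that in a finite MDP with vertex rewards $r$, every bottom component of every MD strategy has mean reward $\le0$. Then some vector $z$ satisfies $z_c\ge r_c+z_{c'}$ on all controlled edges and $z_c\ge r_c+\sum p\,z_{c'}$ at random vertices. This is linear programming duality [19].
- **(F4)** On almost every run that stays in a finite set, the edges taken infinitely often form an end component [9].
- **(F5)** The ω-regular languages [6] and the semialgebraic sets defined over $\mathbb Q$ [21] are each effectively closed under Boolean operations and projection, and have decidable emptiness.

## III. Parity Conditions under Zero Tests

**Example 1.** Starting from level $0$, Max raises the counter to a level $n$ of her choice. A fair coin then selects a *good* or a *bad* descent. Each decrement succeeds with probability $\lambda$ in the good descent and $\mu$ in the bad one, where $\lambda,\mu\in(0,1)$. After a failure the counter is emptied and the game restarts. One attempt thus completes the good descent with probability $\lambda^n/2$ and the bad one with probability $\mu^n/2$.

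Suppose Max must complete a good descent before any bad one. She never wins almost-surely, and she wins limit-surely iff $\lambda>\mu$.

Now let the game restart after completed descents too. Give priority 1 to a bad completion, 2 to a good one, and 3 to everything else. By Borel–Cantelli, Max needs heights $n_l$ with $\sum\mu^{n_l}<\infty=\sum\lambda^{n_l}$. So she wins almost-surely iff $\lambda>\mu$.

A set of configurations is *effectively ultimately periodic* if its sequence of levels is ultimately periodic and a finite representation can be computed.

**Theorem 2.** *In a one-counter stochastic parity game, the set of configurations from which Max wins almost-surely is effectively ultimately periodic.*

**Theorem 3.** *(1) The set of configurations from which Max wins limit-surely is effectively ultimately periodic.*

*(2) One can compute a modulus $k\le2^{|Q|}$ and determine, for each class modulo $k$, which of the following holds: $1-\mathrm{Val}(q,n)$ is eventually $0$, or it is $\Theta(n^j\lambda^n)$. In the second case $j\in\mathbb N$ and the algebraic number $\lambda\in(0,1]$ are computable.*

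**Remark 4.** The same holds for Min, so value $0$ is decidable too. Products with deterministic parity automata extend both theorems to all ω-regular objectives. Binary counter updates can be expanded into unit steps. MDPs are the games without Min states, so both questions from [16] are answered.

## IV. Certificates

**Definition 5.** Max *secures* a bounded function $u$ on a set $W$ if, for all $s\in W$ and $\varepsilon>0$, she has a strategy from $s$ such that, against every strategy of Min,

1. almost every run leaves $W$ or is won by Max, and
2. $\mathbb E\,u(s_T)\ge u(s)-\varepsilon$ for every bounded stopping time $T$ that is at most the exit time from $W$.

We call $u$ a *Max-certificate* if she secures it on $\{|u|<\eta\}$ for some $\eta>0$. It has *rank $i$* if all priorities in this set are at least $i$ for small $\eta$. Min-certificates are dual. Two functions $u,v$ *touch* if $\inf(|u|+|v|)=0$.

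If Max secures $u$ on $W$, then $u$ is *subharmonic* there. That is, $u(s)$ is at most the value of $u$ at some successor if Max owns $s$, at every successor if Min owns $s$, and on average if $s$ is random. Dually, functions secured by Min are *superharmonic*. Max still secures $u$ if $W$ shrinks, or if $u$ is raised outside $W$.

For $t>0$ define the *skew*
$$S_t(a)=ta\quad(a\ge0),\qquad S_t(a)=a/t\quad(a<0).$$
Then $S_tS_{t'}=S_{tt'}$. For $t\ge1$, the map $S_t$ is convex and $S_{1/t}$ is concave. By Jensen's inequality, $S_t$ preserves securing by Max and $S_{1/t}$ preserves securing by Min. Moreover,
$$S_2u\le v\quad\text{implies}\quad v-u\ge\tfrac12\max(|u|,|v|).\tag{1}$$

**Lemma 6 (Separation).** *Let Max secure $u$ and Min secure $v$ on $W$. Let $\partial W$ be the set of successors of $W$ outside $W$. Then $\inf_W(v-u)\ge\inf_{\partial W}(v-u)$. In particular, a Max-certificate $u$ and a Min-certificate $v\ge S_2u$ do not touch.*

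*Proof.* Play the two strategies against each other. No run is won by both players, so the run leaves $W$ almost-surely. Bounded convergence gives the inequality. For the second claim take $W=\{|u|,|v|<\eta\}$ and apply (1). ∎

Given a bounded $h$, a set $W$, and numbers $b^+\ge\sup h$ and $b^-<\inf h$, consider the following *stopping game*. Min may stop at any time, and play also stops on leaving $W$. Stopping at $s$ pays $h(s)$ to Max. An infinite run pays $b^+$ if Max wins it and $b^-$ otherwise. By (F1) this game has a value $v_0$. Clearly $v_0\le h$, with equality outside $W$.

**Lemma 7.** *In any game and for every $\theta>0$, Max secures $v_0$ on $W\cap\{v_0>b^-+\theta\}$, and Min secures $v_0$ on $\{v_0<h-\theta\}$.*

*Proof.* Let $\varepsilon<\theta/4$. Max follows an $\varepsilon$-optimal strategy. Let $G$ be the expected payoff that it guarantees after the current history. Then $G$ is a bounded submartingale, starts at or above $v_0(s)-\varepsilon$, and never exceeds the current value of $v_0$.

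Whenever $G\le v_0-\theta/2$, Max restarts with a fresh $\varepsilon$-optimal strategy. This raises $G$ by at least $\theta/4$. So $G$ remains a bounded submartingale below $v_0$, which gives condition 2, and the expected number of restarts is finite. Consider the runs that stay in the given set, are lost by Max, and have no further restart. By Lévy's zero-one law, $G\to b^-$ on almost all of them, which would trigger a restart. This gives condition 1.

The argument for Min is dual, using $b^+\ge h>v_0+\theta$. If his strategy decides to stop, its guarantee becomes $h>v_0+\theta$, and he restarts instead. ∎

We next define finite descriptions of certificates. Let $\mathcal H$ be the space of finite sums $\sum_\lambda P_\lambda(n)\lambda^n$, with real polynomials $P_\lambda$ and *rates* $\lambda\in(0,1)$. It is totally ordered by comparison at large $n$.

**Definition 8.** A *germ* $g$ of modulus $k$ assigns to each class $c$ either $\pm\infty$ or an element $g_c\in\mathcal H$ with at most two rates. In the latter case $c$ *decays*; this includes $g_c=0$. The *degree* of $g$ is the largest degree of its polynomials.

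The germ is *Min-stable* if there is a choice $\tau$ of one edge for each decaying Min class such that:

- **(G1)** Each decaying class $c$ satisfies $g_c(n)\ge g_{c'}(n+\delta)$ for all its edges if Max owns it, and for its $\tau$-edge if Min owns it. If it is random, then no successor has germ $+\infty$, and $g_c(n)\ge\sum p\,g_{c'}(n+\delta)$.
- **(G2)** A random class with $g_c=0$ has no successor with positive germ.
- **(G3)** An end component under $\tau$ is odd whenever it consists of nonzero decaying classes and of edges with $g_c(n)=g_{c'}(n+\delta)$.

**Definition 9.** A *description* is a pair $f=(\chi,g)$, where $g$ is a germ and $\chi:V\to\{-,0,+\}$ agrees with the sign of $g$ at all high levels.

- It is *Min-stable* if $g$ is, and the following *sign rule* holds. A zero of $\chi$ has some nonpositive successor if Min owns it, and only nonpositive successors otherwise. Max-stability is dual.
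- It has *rank $i$* if its zeros and decaying classes have priority at least $i$.
- Descriptions are ordered componentwise, using a common modulus. They *touch* if they have a common zero or a common decaying class.
- A bounded function *realises* $f$ if it has the signs $\chi$, eventually equals $g_c$ on each decaying class, and is eventually bounded away from $0$ on the other classes.

We write $f\preceq v$ if some realisation of $f$ is at most $v$, and dually $u\preceq f$. For bounded $v$, the relation $f\preceq v$ amounts to three conditions: $\chi\le\operatorname{sgn}v$; eventually $g_c\le v_c$ on decaying classes; and $\liminf v_c>0$ whenever $g_c=+\infty$.

**Lemma 10 (Duality).** *Let $i$ be even, and let $h$ realise a Max-stable description of rank $i$. If $h$ is not a Max-certificate, then some Min-certificate $v\ge h$ of rank $i+1$ touches $h$.*

*Proof.* For small $\eta$, the set $U=\{|h|<\eta\}$ consists of zeros and of high configurations in decaying classes. Stability gives an MD strategy $\sigma$ under which $h$ is a submartingale on $U$.

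Under $\sigma$, Max wins almost every run that stays in a finite subset of $U\cap\{h\ne0\}$. Indeed, $h$ converges along such a run, so it is eventually constant, and (F4) and the dual of (G3) apply.

Let $W$ be the part of $U$ with priorities greater than $i$. Let $v_0$ be the value of the stopping game for $h$ and $W$.

Suppose $v_0=h$. Then Max secures $h$ on $W$ by Lemma 7. She also secures it on $U$: she uses $\sigma$ at priority $i$ and a fresh strategy on each entry into $W$, with summable errors. Runs that stay in $U$ and see $i$ infinitely often are won. This contradicts the hypothesis.

So $D=h-v_0$ has a supremum $\Delta>0$. For $\eta'>0$, the set $F=W\cap\{|h|\ge\eta'\}$ is finite. Max can follow $\sigma$ until she leaves $F$ and then play nearly optimally. Hence $D$ on $F$ is at most its supremum outside $F$. Thus there are configurations along which $D\to\Delta$ and $h\to0$.

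Put $v=h$ where $h\le-\Delta/4$, and $v=v_0+\Delta$ elsewhere. Then $h\le v\le v_0+\Delta$, and $v$ touches $h$. On $\{|v|<\Delta/4\}$ we have $v=v_0+\Delta$ and $D>\Delta/2$. So this set lies in $W$, and Min secures $v$ on it by Lemma 7. ∎

## V. Exponential-Polynomial Minorants

The certificate from Lemma 10 need not have any regular shape. This section finds a stable germ below it. Call $w$ *exponentially positive* on $c$ if $w_c(n)\ge\mu^n$ eventually, for some $\mu>0$.

**Proposition 11.** *Let $h$ realise a Max-stable description whose germ $g^h$ has modulus $k$ and degree at most $J_0$. Put $K=k|Q|$. Let $w\ge S_{2^{K+1}}h$ be a Min-certificate with $\limsup w_c<0$ whenever $g^h_c=-\infty$. Then there is a Min-stable germ $g\ge g^h$ of modulus $k$ and degree at most $J_0+2(K+1)^2$ such that*

1. *$g_c\le w_c$ eventually, whenever $c$ decays in $g$;*
2. *$g_c=-\infty$ iff $g^h_c=-\infty$, and $g_c=+\infty$ iff $\liminf w_c>0$;*
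3. *$g_c>0$ iff $w$ is exponentially positive on $c$.*

Item 2 prescribes the infinite values. We call the remaining classes *small*. On them $h$ decays, $\liminf w_c=0$, and $w$ is superharmonic at all high configurations with $w<\eta$, for some $\eta>0$. A small random class has only small successors: stability of $h$ excludes $-\infty$, and superharmonicity then excludes $+\infty$.

Inequalities between sequences in this section are meant for large $n$.

### A. Layers

The *rate* of a small class is the supremum of $0$ and all $\mu\in(0,1)$ with $\liminf w_c(n)/\mu^n\ne0$. A *gauge* of rate $\lambda$ is a positive sequence $\omega$ with $\omega(n+1)/\omega(n)\to\lambda$. Write $\omega\prec\omega'$ if $\omega'/\omega$ is eventually nondecreasing and unbounded. Put $y_c(\omega)=\liminf w_c/\omega$.

Fix a rate $\lambda\in(0,1)$ that occurs, and let $\omega_j=n^j\lambda^n$. The *index* of a class of this rate is the least $j$ with $y_c(\omega_j)$ finite, or $\infty$ if there is none. By pigeonhole there is $J\in[J_0,J_0+K(2K+2)]$ such that no index lies in $(J,J']$, where $J'=J+2K+2$.

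Take $\omega^\pm=\lambda^n\exp(\pm(F(n)+\sqrt n))$ with a sufficiently large nondecreasing concave $F=o(n)$. Then $y_c(\omega^+)=0$ and $y_c(\omega^-)=\pm\infty$ for all classes of rate $\lambda$. We obtain a chain
$$\omega^-\prec\omega_0\prec\dots\prec\omega_J\prec\omega_{J'}\prec\omega^+.$$

We refine the chain until each class of rate $\lambda$ has a gauge at which $y_c$ is finite and nonzero. If $c$ has none, then $y_c(\omega')=\pm\infty$ and $y_c(\omega'')=0$ for two neighbours $\omega'\prec\omega''$. With $R=\omega''/\omega'$, define
$$\frac{\omega(n)}{\omega'(n)}=\inf_l\frac{w_c(l)}{\omega'(l)}\max\Big(1,\frac{R(n)}{R(l)}\Big)\quad\text{or}\quad\sup_l\frac{-w_c(l)}{\omega'(l)}\min\Big(1,\frac{R(n)}{R(l)}\Big)$$
for the signs $+$ and $-$ respectively. Here $l$ ranges over the high levels of $c$. Then $\omega'\prec\omega\prec\omega''$. The extremum is attained at levels $l$ that tend to infinity with $n$, and $\omega(l)=|w_c(l)|$ at those levels. So $y_c(\omega)=\pm1$, and we insert $\omega$.

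An *ordinary layer* consists of the classes for which $y_c(\omega)$ is finite, nonzero and of a given sign $e=\pm1$, for one gauge $\omega$ of a chain. The layer is *regular* if $\omega=\omega_j$ for some $j$. Otherwise it lies in the *bottom zone* $\omega\prec\omega_0$, in *zone $j$* with $\omega_j\prec\omega\prec\omega_{j+1}$ and $j<J$, or in the *top zone* $\omega_{J'}\prec\omega$.

There are also two *extreme layers*. Fix a high level $n_0$.

- The classes of rate $1$ are eventually positive, since $w\ge h$. They form a positive layer with $y_c=\min_{n\ge n_0}(w_c(n)+\eta)/\lambda^n$. As $\lambda\uparrow1$ we have $y_c\to\eta$. So the minimisers tend to infinity and $w$ tends to $0$ there. Fix $\lambda<1$ close to $1$ and above all other rates of $w$ and $h$.
- The classes of rate $0$ that are negative infinitely often form a negative layer with $y_c=\min_{n\ge n_0}w_c(n)/\lambda^n$. The minimisers tend to infinity as $\lambda\downarrow0$. Fix a small $\lambda>0$ below all nonzero rates of $w$ and $h$.

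Each extreme layer gets its $\lambda^n$ as gauge. The remaining small classes are *null*. They are eventually nonnegative and not exponentially positive.

Layers are *higher* or *lower* according to their gauges. Relative to a layer $\Lambda$ with gauge $\omega$ of rate $\lambda$, we write $y_c$ for the numbers just defined on classes of that gauge. We put $y_c=\pm\infty$, according to sign, on higher layers and on classes that are not small. We put $y_c=0$ on lower layers and null classes.

Take lower limits in the superharmonic inequalities, or evaluate them at minimisers. For $c\in\Lambda$ this gives
$$y_c\ge\lambda^\delta y_{c'}\qquad\text{or}\qquad y_c\ge\sum p\,\lambda^\delta y_{c'}.\tag{2}$$
The first inequality holds for all edges of a Max class and for some edge of a Min class. The second holds for a random class without successors in higher layers.

A small random class with a successor of rate $1$ has rate $1$ itself. Suppose a small random class has a successor in a higher ordinary layer. Let $\omega'$, of rate $\lambda'$, be the highest gauge among its successors. The same limit argument gives
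$$\sum p\,\lambda'^{\delta}y_{c'}(\omega')\le0.\tag{3}$$

### B. The tilted game

Fix a layer $\Lambda$ with sign $e$ and gauge $\omega$ of rate $\lambda$. An edge is *tight* if $\lambda^\delta y_{c'}=y_c$. A class of $\Lambda$ is an *exit* if it is a Max class without tight edges, a Min class with an edge where $\lambda^\delta y_{c'}<y_c$, or a random class of one of four kinds:

1. it has a successor in a higher layer;
2. it has a successor of the same gauge and opposite sign;
3. its inequality (2) is strict;
4. it has a successor in a lower negative layer of the same zone, or, if $\Lambda$ is regular, of the zone directly below.

The *tilted game* is a finite game on $\Lambda$. Exits are absorbing. The other player classes keep their tight edges. The other random classes keep their edges into $\Lambda$, with probabilities $\tilde p=p\rho$, where $\rho=\lambda^\delta y_{c'}/y_c$. These probabilities sum to $1$. The remaining edges of such a class are its *leaks*.

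At these random classes put $\kappa_c=\sum\tilde p\log_{1/\lambda}\rho$, and put $\kappa_c=0$ elsewhere. By Gibbs' inequality $\kappa_c\ge0$, with equality only if all $\rho$ equal $1$. In that case there is no leak. An end component is *flat* if it contains no exit and $\kappa$ vanishes on it.

For a reward vector $r$ supported on $\{\kappa>0\}$, consider two statements about the tilted game.

- **Min$(r)$:** There are an MD strategy $\tau$ and a vector $z$ that satisfy the inequalities of (F3) under $\tau$ at all non-exits. Every flat end component under $\tau$ is odd.
- **Max$(r)$:** There are an MD strategy $\sigma$, a nonempty set $E$ without exits that cannot be left under $\sigma$, and a vector $z$ that satisfies the reverse inequalities under $\sigma$ on $E$. Every flat end component in $E$ under $\sigma$ is even.

**Claim 12.** *At least one of Min$(r)$ and Max$(r)$ holds.*

*Proof.* Give exits reward $-1$. Add $\varepsilon(-\varepsilon')^{\text{priority}}$ to all rewards, with $\varepsilon'$ small and then $\varepsilon$ small. Consider a bottom component of a pair of MD strategies. Its new mean has the sign of its old mean if that was nonzero. Otherwise the new mean is positive if the component is even and negative if it is odd.

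Apply (F2). If all values are negative, take Min's optimal strategy. Otherwise take Max's optimal strategy, and let $E$ be the set of classes of maximal value. In both cases (F3) supplies $z$. Every end component contains a bottom component of some MD strategy with the same least priority. Since $r=0$ on flat components, the parity assertions follow. ∎

At a configuration of class $c\in\Lambda$ and level $n$, put
$$x=|y_c|\lambda^n,\qquad \ell=\log_\lambda x=n+O(1),\qquad\tilde\omega(n)=\omega(n)/\lambda^n.$$
Tight edges preserve $x$, and so do the edges of non-exit random classes with $\kappa=0$. If $\Lambda$ is ordinary, there is $\zeta\in(0,1)$ such that every non-tight edge from a high non-exit Min configuration at level $n$ leads to a configuration $s'$ with
$$w(s')>(e+\zeta)\,x\,\tilde\omega(n).\tag{4}$$
In an extreme layer, such edges increase $w$ when taken from a minimiser.

A *trap* is a nonempty finite set of high configurations on which $w$ is constant and $|w|<\eta$, with the following property. Max has a strategy under which she wins almost every run that stays inside, and the set can only be left by a move of Min that increases $w$. There are no traps, because Min's securing strategy would have to leave almost-surely and so raise $w$ by a fixed amount.

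**Claim 13.** *Min has an MD strategy under which all flat end components are odd.*

*Proof.* Otherwise Max$(-\kappa)$ holds. The subset $E'$ of $E$ on which $z$ is maximal cannot be left under $\sigma$, and $\kappa=0$ on it.

Choose a high configuration of $E'$ with $w\le(e+\zeta/2)x\tilde\omega$, or a minimiser if $\Lambda$ is extreme. Finitely many configurations of $E'$ at levels $\ge n_0$ have the same $x$. Let $W$ consist of those with least $w$.

By superharmonicity, $\sigma$-edges and random edges from $W$ stay in $W$. Tight edges of Min stay in $W$ or increase $w$. His other edges increase $w$, by (4) or the remark after it. By (F4), $W$ is a trap. ∎

The next claim is a maximum principle.

**Claim 14.** *Let $\Lambda$ be ordinary, and let $E,\sigma$ be as in Max$(r)$. No function $u_0$ on the high configurations of $E$ has both of the following properties.*

*(i) It does not decrease along $\sigma$-edges or along tight edges of Min. At random configurations, $u_0\le\sum_{E}p\,u_0+\sum_{\rm leaks}p\,w$, and this is strict where $\kappa>0$.*

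*(ii) It has the form $u_0=x\,(an^j+o(\tilde\omega(n)))$, where one of these holds:*

- *(a) $\omega=\omega_j$, $j\ge1$ and $a>e$;*
- *(b) $e=1$, $\omega_{j-1}\prec\omega\prec\omega_j$ and $a>0$;*
- *(c) $e=-1$, $\omega_0\prec\omega$ and $a=0$;*
- *(d) $e=1$, $\omega\prec\omega_0$ and $a=0$.*

*Proof.* In case (a), shrink $\zeta$ so that $e+\zeta<a$. Let $\theta(n)=(e+\zeta/2)\tilde\omega(n)-an^j$. This sequence is eventually nonincreasing and has increments $o(\tilde\omega(n))$. It tends to $-\infty$ in cases (a)–(c) and to $0$ in case (d). Moreover,
$$u_0+\theta(n)x=(e+\zeta/2+o(1))\,x\,\tilde\omega(n).$$

Fix a high level $n_1$. Choose a configuration of $E$ at a much higher level $N$ with $w\le(e+\zeta/4)x\tilde\omega(N)$. Put
$$u=u_0+\theta(N)x-\zeta'\omega(N),\qquad\zeta'=\tfrac{\zeta}{8}\min_{c\in\Lambda}|y_c|.$$
Then $u$ still satisfies (i), and $u>w$ at the chosen configuration. For large $N$ we also have:

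- $u<w$ at level $n_1$. In case (d) this uses $u_0=o(\omega)$.
- $u<w$ above level $N+C$, for a constant $C$ independent of $N$. Indeed, for $n\ge N$, both $u_0+\theta(N)x$ and the negative part of $w$ are $O\big((n-N+1)\lambda^{(n-N)/2}\omega(N)\big)$.
- $u\le(e+\zeta)x\tilde\omega(n)$ at levels $n_1\le n\le N+C$. This follows from monotonicity of $\theta$ up to $N$, and from the bound on its increments beyond $N$.

So $u-w$ attains a positive maximum over the levels $\ge n_1$ of $E$. It does so on a finite set $W$ above level $n_1$, on which $w$ is superharmonic.

By (i), $\sigma$-edges from $W$ stay in $W$ and preserve $w$. Random configurations of $W$ have $\kappa=0$, have all successors in $W$, and preserve $w$ on average. A tight edge of Min does not decrease $w$, and it preserves $w$ only if it stays in $W$. His other edges increase $w$, by (4) and the third item. Hence the part of $W$ with largest $w$ is a trap. ∎

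### C. Construction of the germ

We give $g_c$ the sign of its layer. For a small $\xi>0$ we ensure the following.

- **(I1)** In an ordinary layer, $\limsup g_c/\omega\le S_{1/2}(y_c)$. In particular $g_c\le w_c$.
- **(I2)** Within a layer, $g_{c'}(n+\delta)/g_c(n)$ is within a factor $1\pm\xi$ of $\lambda^\delta y_{c'}/y_c$.
- **(I3)** If $c'$ lies in a lower layer of the same sign as $c$, then $|g_{c'}(n+\delta)|\le\xi|g_c(n)|$.

**Exits.** By (I2) and (I3), every edge with $\lambda^\delta y_{c'}<y_c$ strictly decreases $g$. This settles the player exits and Max's non-tight edges.

At a random exit of kind 1, apply (3) and (I1). The positive successors contribute at most a third of the absolute contribution of the negative successors of highest gauge. So the average of $g$ is negative, and by (I3) it is strictly below $g_c$.

For kinds 2 and 3, write (2) as $y_c\ge\Sigma^+-\Sigma^-$, separating the successors by sign. In units of $|g_c/y_c|$, the average of $g$ is at most $\Sigma^+-3\Sigma^-+O(\xi)$ if $e=1$. It is at most $\Sigma^+/3-\Sigma^-+O(\xi)$ if $e=-1$. Both bounds are below $y_c$ for small $\xi$. Kind 4 is treated in the cases below.

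**Order of construction.** Start with $g=0$ on null classes. Treat the layers from lowest to highest, except that within a zone the positive layers come first. Leaks then always lead to classes that have been treated.

After the layers of each regular gauge, apply $S_{1/2}$ to everything built so far. This gives (I1) for those layers. By concavity it preserves the inequalities already obtained. It happens at most $K$ times.

For the current layer, choose $\beta>0$ such that $\lambda^{1+\beta}$ exceeds every rate below $\lambda$ used so far. Let $\psi_0=x-x^{1+\beta}$, and let $\psi_j=x\ell^j$ for $j\ge1$. The *defect* of a function $\varphi$ at a non-exit random configuration $s$ is $\sum_\Lambda p\,\varphi(s')-\varphi(s)$. Direct expansion and Jensen's inequality give:

- The defect of $x$ is $0$.
- The defect of $x\ell^j$ is $-j\kappa\,x\ell^{j-1}+O(x\ell^{j-2})$. There is no error term if $j=1$ or $\kappa=0$.
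- The defect of $x^{1+\beta}$ is a positive multiple of $x^{1+\beta}$ if $\kappa>0$, and is $0$ otherwise.

In each of the following cases we obtain (G1) at all non-exits, strictly where $\kappa>0$.

**Case 1: extreme layers, gauge $\omega_0$, negative bottom layers and positive top layers.** Take $\tau$ from Claim 13.

- For extreme layers and gauge $\omega_0$, put $g=ex-x^{1+\beta}$.
- For a negative bottom layer, put $g=-\gamma x-x^{1+\beta}$ with a small $\gamma>0$.
- For the $l$-th lowest positive top layer, put $g=\psi_{J+2l}$.

Where $\kappa>0$, the defect is negative and dominates all positive leaks. At exits of kind 4, the negative successor dominates them.

**Case 2: gauge $\omega_{j+1}$ and layers of zone $j$.** On the leaks, $g=O(x\ell^j)$. Define
$$\iota_c=\lim\frac{\sum_{\rm leaks}p\,g}{x\ell^j},\qquad r_\gamma=\iota-\gamma(j+1)\kappa,\qquad\varphi_{\gamma,z,M}=\gamma x\ell^{j+1}+z_c\,x\ell^j+M\psi_j.$$
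The defect of $\varphi_{\gamma,z,M}$ plus $\sum_{\rm leaks}p\,g$ equals
$$\Big(r_\gamma(c)+\sum\tilde p\,z_{c'}-z_c\Big)x\ell^j$$
up to a remainder. The remainder vanishes if $\kappa_c=0$. If $\kappa_c>0$ and $|M|$ is large, it has the sign of $-M$.

Thus Min$(r_\gamma)$ gives a solution of (G1) for all large $M$. Likewise Max$(r_\gamma)$ gives, for very negative $M$, a function with property (i) of Claim 14, because $g\le w$ on the leaks.

The sets of $\gamma$ satisfying Min$(r_\gamma)$ and Max$(r_\gamma)$ cover $\mathbb R$. Both are closed, being finite unions of projections of polyhedra. We now apply Claim 14.

- For a regular layer, case (a) excludes Max$(r_\gamma)$ for all $\gamma>e$. So Min$(r_e)$ holds, and we put $g=\varphi_{e,z,M}$.
- For a positive layer of the zone, case (b) excludes it for all $\gamma>0$. We put $g=\varphi_{0,z,M}$.
- For a negative layer of the zone, case (c) excludes Max$(r_0)$. So Min$(r_\gamma)$ holds for all $\gamma<0$ near $0$, and we put $g=\varphi_{\gamma,z,M}$.

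At the remaining exits of kind 4, a negative term of degree $j+1$ makes (G1) strict.

**Case 3: positive bottom layers and negative top layers.** Max$(\kappa)$ contradicts Claim 14. For a positive bottom layer take $u_0=x^{1+\beta}$ in case (d). For a negative top layer take $u_0=-x\ell^{J+2}$ in case (c), noting that $w\ge-O(\omega_J)$ on the leaks.

So Min$(\kappa)$ holds. Put $g=\gamma(e+\varepsilon z_c)x^\alpha$, with $\gamma>0$ and a small $\varepsilon>0$. For $\alpha$ close enough to $1$, the defect is at most $-\gamma\varepsilon\kappa x^\alpha/2$.

For positive bottom layers take $\alpha>1$, closer to $1$ for higher layers. For negative top layers, first let $\gamma$ decrease rapidly from higher to lower layers. Then choose $\varepsilon$ small, and finally a common $\alpha<1$. These choices make (G1) strict at exits of kind 4. All leaks have smaller rates and are absorbed. We keep each $\lambda^\alpha$ so close to $\lambda$ that the order of distinct rates of $h$ and of the gauges is respected.

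**Choice of parameters.** In the zones, the order of $g$ lies below the gauge for positive layers and above it for negative layers. This gives (I1). We obtain (I2) and (I3) by taking $M$ large, and by taking the leading coefficients of negative layers in the bottom zone and in zone $j$ small. Both are scaled so that higher layers dominate.

We can also ensure $g\ge g^h$ after all skews. For regular layers this follows from $w\ge S_{2^{K+1}}h$, since the total skew is at most $2^K$. In the zones we use $h\le w$ and the fact that $g^h$ has integer degree at most $J$.

- On a positive layer, $h$ is nonpositive or has order at most $\omega_j$ in zone $j$, order at most $\omega_J$ in the top zone, and rate below $\lambda$ in the bottom zone.
- On a negative layer, $h$ is negative. It has order at least $\omega_{j+1}$ in zone $j$, order at least $\omega_0$ in the bottom zone, and rate above $\lambda$ in the top zone.

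So large $M$, small negative coefficients and $\alpha$ near $1$ suffice. On extreme layers, $h\le g\le w$ holds by the choice of $\lambda$.

**Null classes.** Here $g^h\le0$. By superharmonicity, a null Max class has no exponentially positive successor, and a null Min class has a successor that is not exponentially positive.

Suppose a null random class $c$ has a positive successor. By (3) and (I1), the average of $g$ over its successors is negative. Then $g^h$ is negative at some successor, so $g^h_c<0$ by the dual of (G2). We lower $g_c$ to $-\mu^n$, with $\mu$ below all rates in use. This establishes (G2) and keeps (G1) and $g\ge g^h$.

Finally, an end component as in (G3) lies within one layer, by (I3). It contains no class or edge at which (G1) is strict. So it is a flat end component of the tilted game, and therefore odd. All degrees are at most $J+2K$, and items 1–3 hold by construction. This proves Proposition 11. ∎

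## VI. Interpolation

Put $k_{-1}=1$ and $D_{-1}=0$. For $i\ge0$ let
$$k_i=2^{|Q|}k_{i-1},\qquad K_i=k_i|Q|,\qquad D_i=D_{i-1}+2(K_i+1)^2.$$

**Definition 15.** Let $\Phi_{d+2}=\emptyset$. For even $i\le d+1$, the set $\Phi_i$ consists of the Max-stable descriptions $f$ of rank $i$, modulus at most $k_i$ and degree at most $D_i$ such that no $f'\in\Phi_{i+1}$ with $f'\ge f$ touches $f$. For odd $i$ the definition is dual.

For $a\in\mathbb Z$, the *translate* of a description keeps $\chi$ and replaces every expression $g_c(n)$ by $g_c(n+a)$. Translation preserves order, stability and touching. By downward induction it preserves each $\Phi_i$.

**Theorem 16.** *For each $i\in\{0,\dots,d+1\}$ there is $t\ge1$ such that the following statements hold, dualised where $i$ has the other parity.*

- ***Soundness*** *(for even $i$). If $h$ realises a description in $\Phi_i$, then $S_th$ is a Max-certificate.*
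- ***Interpolation*** *(for odd $i$). Let $h$ realise a Max-stable description $f^h$ of modulus at most $k_{i-1}$ and degree at most $D_{i-1}$. Let $v\ge S_th$ be a Min-certificate of rank $i$. Then $f^h\le f\preceq v$ for some $f\in\Phi_i$.*

Both statements persist when $t$ grows. We prove them by downward induction on $i$.

*Proof of soundness.* For $i=d+1$, the function $h$ is bounded away from $0$ and there is nothing to prove. Otherwise take the interpolation constant $t$ for $i+1$, and let $h$ realise $f\in\Phi_i$. By convexity, $S_th$ realises a Max-stable description of rank $i$.

If $S_th$ is not a certificate, Lemma 10 gives a Min-certificate $v\ge S_th$ of rank $i+1$ that touches $h$. Interpolation gives $f'\in\Phi_{i+1}$ with $f\le f'\preceq v$. Now $h$ and $v$ have a common zero, or both tend to $0$ along a sequence within one class. In either case $f'$ touches $f$, a contradiction. ∎

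*Proof of interpolation.* Let $t'$ be the soundness constant for $i+1$, or $1$ if $i=d+1$. Put $t=2t'\cdot2^{K_i+1}$. Let $k_h$ be the modulus of $f^h$.

**Step 1: normalisation.** For a high level $L_0\ge1$, let $U$ consist of the zeros of $h$ and of the configurations at levels $\ge L_0$ in classes where $h$ decays. From $L_0$ on, both $U$ and the signs of $h$ are $k_h$-periodic.

Lower $v$ to $S_th$ outside $U$. It remains a Min-certificate of rank $i$. Put $w=S_{1/(2t')}v$. Since $v\ge h$, a large $L_0$ ensures the following for some $\eta>0$: Min secures $w$ on $U\cap\{w<\eta\}$, and all priorities there are at least $i$.

Choose $L\ge L_0$ such that $w>0$ from level $L$ on, in every class of modulus at most $k_i$ on which $w$ is exponentially positive.

**Step 2: the period and the germ.** Let $P_n=\{q:w(q,n)>0\}$ and $Y_L=P_L$. For $n\ge L$ define
$$A_n=\{a\in k_h\mathbb Z:\ n+a\ge L,\ Y_n\subseteq P_{n+a}\},\qquad Y_{n+1}=\bigcap_{a\in A_n}P_{n+a+1}.$$
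Then $0\in A_n\subseteq A_{n+1}$. The set $Y_{n+1}$ depends only on $Y_n$ and $n\bmod k_h$. So there are $m\ge L$ and a multiple $k\le k_i$ of $k_h$ with $Y_{n+k}=Y_n$ for all $n\ge m$.

If $a\in A_{m+lk}$, then $a+lk\in A_m$. Hence $A_m+k\subseteq A_m$, and every element of any $A_n$ is congruent modulo $k$ to an element of $A_m$.

Let $g$ be the germ of modulus $k$ that Proposition 11 gives for $w$. Define
$$g^a_{(q,r)}=g_{(q,r+a)},\qquad g^*=\min_{a\in A_m}g^a.$$
Each $g^a$ is Min-stable and at least $g^h$. So is $g^*$. To see this, use at each class the choice $\tau$ of the first $g^a$ that attains the minimum. Conditions (G1) and (G2) are inherited. In an end component as in (G3), the position of that first germ cannot increase along edges. It is therefore constant, and (G3) is inherited too.

Let $\Theta$ be the set of configurations at levels $\ge L$ whose class has $g^*>0$. By the choice of $L$, we have $w(s+a)>0$ whenever $s\in\Theta$, $a\in\bigcup_nA_n$, and $s+a$ has level at least $L$. In particular, level $n$ of $\Theta$ is contained in $Y_n$.

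**Step 3: the positive set.** Define a set $X$ as follows. Up to level $L$ it is $\{w>0\}$. At levels $L\le n\le m$ it is $Y_n$. Above $m$ it is the least set that contains $\Theta$ and is closed under two rules.

- **(R1)** Add a finite set $W\subseteq U$ above level $m$ if, from each of its elements, Max has value $1$ for the objective "leave $W$ into $X$, or stay in $W$ and win".
- **(R2)** Add a random zero of $h$ above level $m$ if it has a successor in $X$.

We claim that
$$w(s+a)>0\quad\text{whenever }L\le n\le m,\ a\in A_n,\text{ and }s\in X\text{ has level}\ge n.\tag{5}$$
Only the rules need checking. Shift an application of a rule by $a$. For (R1), play Max's strategies against Min's securing strategy. This shows that $w$ on $W+a$ is at least the minimum of $\eta$ and its values at the targets. For (R2), all successors have $w\ge h\ge0$, so $\min(w,\eta)$ loses at most a constant factor. This proves (5).

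We next show that $X=\Theta$ at high levels. For $n\ge m$, the part of $X$ above $n$ is generated from level $n$ of $X$ and from $\Theta$ by rules applied above $n$. This holds because a set $W$ in (R1) can be cut at level $n$. So each level of $X$ determines the next, given $n\bmod k$. Thus $X$ is ultimately periodic, and finitely many derivations, up to shift, produce each level from the previous one.

Fix $a\in A_m$. Let $b_n$ be the minimum of $\eta$ and all $w(s+a)$ with $s\in X$ at level $n$. The estimates above give $b_{n+1}\ge\gamma\min(b_n,\mu^n)$ for some constants $\gamma,\mu>0$. So $w$ is exponentially positive on the periodic part of $X+a$. As $A_m+k\subseteq A_m$, this extends to entire classes modulo $k$. By item 3 of Proposition 11, the periodic part of $X$ lies in $\Theta$.

**Step 4: the description.** Choose $N>m$ such that $X=\Theta$ from level $N$ on. Also require $w\ge0$ from level $N-m$ on in all classes with $g\ge0$.

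Let $\chi^*$ be $+$ on $X$. Outside $X$, let it be the sign of $h$ up to level $N$ and the sign of $g^*$ above $N$. Put $f=(\chi^*,g^*)$.

Since $\{h>0\}\subseteq X$, the positive set of $\chi^*$ is exactly $X$, and $f^h\le f$. All zeros of $\chi^*$ lie in $U$. Moreover $f\preceq w\le v$, and by (5),
$$\chi^*(s)\le\operatorname{sgn}w(s+a)\quad\text{whenever }L\le n\le m,\ a\in A_n,\text{ and }s\text{ has level}\ge n.\tag{6}$$

Every zero $s$ of $\chi^*$ at a level $\le m$ has a *witness* $a$ with $w(s+a)=0$. Up to level $L$ take $a=0$. At a level $n+1>L$, the definition of $Y_{n+1}$ provides a witness in $A_n$.

For these zeros, the sign rule follows from (5) and superharmonicity at $s+a$. For random $s$ we also use that all successors of $s+a$ have $w\ge0$. Above $m$, the sign rule follows for player configurations from (R1) with $W=\{s\}$. For random configurations it follows from (R2) up to level $N$ and from (G2) beyond. So $f$ is Min-stable.

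Configurations of $U$ with priority below $i$ have $w\ge\eta$. They lie in $X$, and those above level $L$ lie in classes with $g^*=+\infty$. So $f$ has rank $i$.

**Step 5: $f$ belongs to $\Phi_i$.** Suppose that $f'=(\chi',g')\in\Phi_{i+1}$ satisfies $f'\le f$ and touches $f$.

Some realisation $u$ of $f'$ satisfies $u\le w$. By soundness, $S_{t'}u$ is a Max-certificate, and $S_2S_{t'}u\le v$. By Lemma 6, $u$ and $w$ do not touch. Hence $f'$ and $f$ have no common zero up to level $L$.

Now let $L\le n\le m$, assume there is no common zero at level $n$, and take $a\in A_n$. By (6) and $g'\le g^a$, there is a function $u\le w$ on the levels $\ge n+a$ such that $s\mapsto u(s+a)$ extends to a realisation of the translate of $f'$ by $a$. This translate lies in $\Phi_{i+1}$. The game is shift-invariant at positive levels. So by soundness, Max secures $S_{t'}u$ on the configurations above level $n+a$ where $|u|$ is small.

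At level $n+a$, the functions $u$ and $w$ have no common zero, by (6). Apply Lemma 6 and (1) to the set of configurations above that level where both $|u|$ and $|v|$ are small. This gives
$$\inf\{|u(s)|+|w(s)|:\ s\text{ above level }n+a\}>0.\tag{7}$$

For $n<m$, using witnesses in (7) excludes common zeros at level $n+1$. By induction there are none up to level $m$, and (7) holds for $n=m$ and all $a\in A_m$.

Suppose a class $c$, modulo a multiple of $k$, decays in both $g'$ and $g^*$. Then $g^a_c$ is finite for some $a\in A_m$. So $\liminf w=0$ on $c+a+lk$ for some $l\ge0$. Since $a+lk\in A_m$ and the corresponding $u$ tends to $0$ on that class, this contradicts (7).

The set $W$ of common zeros is therefore nonempty, finite and above level $m$. Every configuration of $\partial W$ with $\chi'\ge0$ lies in $X$. Realise $f'$ with value $-1$ on the negative part of $\partial W$ and value $\varepsilon$ on its positive part. By soundness, Max secures the skew $S_{t'}$ of this function on $W$. So she can keep the probability of a negative exit at $O(\varepsilon)$, while winning almost every run that stays in $W$. As $\varepsilon$ is arbitrary, (R1) gives $W\subseteq X$, a contradiction. ∎

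## VII. Almost-Sure and Limit-Sure Parity

For bounded modulus and degree, a germ is given by finite discrete data and a real vector of rates and coefficients. A labelling $\chi$ is an ω-word over $\{-,0,+\}^Q$.

**Lemma 17.** *Each $\Phi_i$ is effectively a finite union of products $\mathcal L\times\mathcal R$, with $\mathcal L$ ω-regular and $\mathcal R$ semialgebraic over $\mathbb Q$.*

*Proof.* After a case split on the order of the rates, a comparison in $\mathcal H$ is a lexicographic comparison of coefficients. A shift by $\delta$ changes the coefficients by rational functions of the rates. So stability and order of germs are semialgebraic.

Once the finite sign pattern of the germs is fixed, all conditions on labellings are ω-regular. By (F5), finite unions of such products are effectively closed under Boolean operations and projection. Definition 15 uses nothing else. ∎

*Proof of Theorem 3.* Let $\Psi=\{f\in\Phi_0:f\le0\}$, and let $h$ realise some $f\in\Psi$. By soundness, $h/t$ is a Max-certificate, and hence so is $h$. Say Max secures it on $\{|h|<\eta\}$. Since $h\le0$, her strategy leaves this set with probability at most $(|h(s)|+\varepsilon)/\eta$, and it wins almost every other run. Therefore
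$$1-\mathrm{Val}\le|h|/\eta.\tag{8}$$

Conversely, apply Lemma 7 with $h=0$, $W=V$, $b^+=0$ and $b^-=-1$. It shows that $\mathrm{Val}-1$ is a Max-certificate of rank $0$. The zero description is Min-stable. So interpolation for $i=0$ gives $f\in\Psi$ with $\mathrm{Val}-1\preceq f$. Some realisation $h$ of this $f$ satisfies
$$|h|\le1-\mathrm{Val}.\tag{9}$$

By (8) and (9), $\mathrm{Val}(s)=1$ iff $s$ is a zero of some description in $\Psi$. By Lemma 17, the counter values at which this holds for a given state form an effectively regular unary language. This proves part (1).

The same inequalities show that $1-\mathrm{Val}$ has the order of a germ of modulus at most $2^{|Q|}$, where $-\infty$ counts as order $1$. On each class modulo $(2^{|Q|})!$, this is the least order among all descriptions in $\Psi$. That order is first-order definable over the reals. So its rate is algebraic, and its rate and degree are computable. A suitable modulus can then be read off. This proves part (2). ∎

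*Proof of Theorem 2.* Let $Z$ be an ultimately periodic set with period at most $2^{|Q|}$. Let $h_Z$ be $0$ on $Z$ and $-1$ elsewhere, and let $f_Z$ be the description that it realises. Call $Z$ *good* if $f_Z\in\Phi_0$. We show that the almost-sure region $W$ is the union of all good sets. Lemma 17 then finishes the proof as before.

Let $Z$ be good. By stability, only edges of Max leave $Z$, and deleting them yields a game on $Z$. By soundness, Max can make the probability of leaving $Z$ arbitrarily small while winning almost every other run. So the game on $Z$ has value $1$ everywhere. By Lemma 7 for that game, she secures the zero function on all of it. This means that she wins almost-surely, so $Z\subseteq W$.

It remains to show that $W$ is good. We have $(q,n+1)\in W$ iff Max can ensure, almost-surely, that the run either first reaches level $n$ inside $W$ or is won without reaching that level. So each level of $W$ determines the next, and the period is at most $2^{|Q|}$.

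An almost-surely winning strategy never leaves $W$. Thus $h_W$ is a Max-certificate and $f_W$ is Max-stable. Suppose that $f'\in\Phi_1$ satisfies $f'\ge f_W$ and touches $f_W$. Soundness gives a Min-certificate $v$ that is nonnegative on $W$ and touches $h_W$. Since $v$ is bounded, $v\ge S_2(Ch_W)$ for large $C$. This contradicts Lemma 6. ∎

## VIII. Lower Bounds

Both problems are PSPACE-hard, because they contain non-stochastic one-counter parity games [20]. The almost-sure problem is PSPACE-hard already for MDPs [5]. Our algorithm complements an automaton once per priority, and we claim no matching upper bound.

Decidability does not extend to the two next larger models. Almost-sure and limit-sure reachability are undecidable for MDPs with two counters [1], and qualitative termination is undecidable for recursive MDPs [11].

## IX. Conclusions and Future Work

The qualitative analysis of ω-regular objectives is decidable for turn-based stochastic games with one counter and zero tests. The monotonicity of energy objectives is therefore not needed for decidability. In its place, the proof uses the slack that convexity gives to qualitative certificates, which lets exponential polynomials replace arbitrary functions.

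The exact complexity remains open, including whether there is an elementary bound that is uniform in the number of priorities. Concurrent games are a second direction. Their one-step operators are not piecewise linear, so Proposition 11 would need a richer class of germs.

## References

[1] P. A. Abdulla, R. Ciobanu, R. Mayr, A. Sangnier, J. Sproston. Qualitative analysis of VASS-induced MDPs. FoSSaCS 2016.

[2] I. Bondarenko. Dynamics of piecewise linear maps and sets of nonnegative matrices. *Linear Algebra Appl.*, 2009.

[3] T. Brázdil, V. Brožek, K. Etessami. One-counter stochastic games. FSTTCS 2010.

[4] T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. *Inf. Comput.*, 2013.

[5] T. Brázdil, V. Brožek, K. Etessami, A. Kučera, D. Wojtczak. One-counter Markov decision processes. SODA 2010.

[6] J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, 1962.

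[7] K. Chatterjee, L. de Alfaro, T. A. Henzinger. The complexity of quantitative concurrent parity games. SODA 2006.

[8] M. Dantam, R. Mayr. Approximating the value of energy-parity objectives in simple stochastic games. MFCS 2023.

[9] L. de Alfaro. *Formal Verification of Probabilistic Systems*. PhD thesis, Stanford, 1997.

[10] L. de Alfaro, T. A. Henzinger. Concurrent omega-regular games. LICS 2000.

[11] K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. *J. ACM*, 2015.

[12] H. Gimbert, E. Kelmendi. Submixing and shift-invariant stochastic games. arXiv:1401.6575.

[13] B. Ya. Levin. *Distribution of Zeros of Entire Functions*. AMS, 1964.

[14] T. M. Liggett, S. A. Lippman. Stochastic games with perfect information and time average payoff. *SIAM Review*, 1969.

[15] D. A. Martin. The determinacy of Blackwell games. *J. Symbolic Logic*, 1998.

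[16] R. Mayr, S. Schewe, P. Totzke, D. Wojtczak. MDPs with energy-parity objectives. LICS 2017.

[17] R. Mayr, S. Schewe, P. Totzke, D. Wojtczak. Simple stochastic games with almost-sure energy-parity objectives are in NP and coNP. FoSSaCS 2021.

[18] J. Piribauer, C. Baier. Positivity-hardness results on Markov decision processes. arXiv:2302.13675.

[19] M. L. Puterman. *Markov Decision Processes*. Wiley, 1994.

[20] O. Serre. Parity games played on transition graphs of one-counter processes. FoSSaCS 2006.

[21] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.

[22] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci.*, 1998.

[23] W. H. M. Zijm. Generalized eigenvectors and sets of nonnegative matrices. *Linear Algebra Appl.*, 1984.
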